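# The Efimov effect for three confined particles: optimal decay on lines and a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hundertmark, Schulz and Vugalter proved that three particles on lines, two of them parallel, have finitely many bound states if the potentials between non-parallel lines decay like $r^{-3-\delta}$. We prove this for any three lines that are not all parallel, under the decay condition $o(r^{-2})$, which cannot be weakened to $O(r^{-2})$. We then treat three particles confined to arbitrary affine subspaces of $\mathbb R^3$ with short-range interactions. We determine exactly when the Efimov effect occurs and prove the logarithmic counting law with a remainder estimate.

## 1. Setting and results

Particle $i\in\{1,2,3\}$ has mass $m_i>0$ and moves on an affine subspace $o_i+L_i\subset\mathbb R^3$, where $\dim L_i\in\{1,2,3\}$. Give $L_1\oplus L_2\oplus L_3$ the norm $(\sum m_i|y_i|^2)^{1/2}$. Let $X$ be the orthogonal complement of the common translations $\{(e,e,e):e\in L_1\cap L_2\cap L_3\}$, and let $n=\dim X$.

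For a pair $a=(ij)$ put $X_a=\{y\in X:y_i=y_j\}$ and $X^a=X\ominus X_a$, and write $x=x^a+x_a$. Then $d_a:=\dim X^a=\dim(L_i+L_j)$. In particular, $d_a=1$ means that the two particles move on parallel lines. After the free motion is removed, the Hamiltonian is
$$H=-\Delta+\sum_a V_a(x^a)\quad\text{on }L^2(X).$$

**Standing assumptions.** Each $V_a\in L^2_{\rm loc}(X^a)$ is real and tends to $0$ at infinity, and $h_a=-\Delta+V_a\ge0$ on $L^2(X^a)$.

By the HVZ theorem, the last condition says that $\sigma_{\rm ess}(H)=[0,\infty)$. No sign or symmetry of $V_a$ is assumed. As in [HSV], no statistics is imposed. Let $N(E)$ be the number of eigenvalues of $H$ below $E<0$.

### Known results

- Schulz and Zalczer [SZ] proved finiteness of the discrete spectrum for equal masses on two parallel lines and a line perpendicular to their plane.
- Hundertmark, Schulz and Vugalter [HSV] allowed arbitrary masses and a tilted third line. They require potentials depending only on the distance, with $V_{12},V_{13}=O(r^{-3-\delta})$ and $V_{23}=O(r^{-2-\delta})$.
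- Three particles on a common line or plane are treated in [BBV].
- Without confinement, Yafaev [Y] showed that the discrete spectrum is infinite exactly when at least two pairs are resonant. Sobolev [So] and Tamura [T] proved $N(E)=\mathfrak c\,|\log|E||+o(|\log|E||)$.
- For mixed dimensions, Nishida and Tan [NT] predicted the Efimov effect from zero-range models; see also [NE, §9]. A rigorous treatment is stated as an open question in [HSV].

### New results

**Theorem 1.** *Suppose that $n\ge3$ and all $d_a\le2$. This includes any three lines that are not all parallel. If $V_a(y)=o(|y|^{-2})$ for all $a$, then $H$ has finitely many negative eigenvalues. This is false with $O$ in place of $o$, already in the geometry of [SZ, HSV].*

For the other two theorems assume, for some $\delta\in(0,1)$,
$$V_a(y)=O(|y|^{-2-\delta})\qquad(|y|\to\infty).\tag{1}$$
Call $h_a$ *critical* if $h_a-\varepsilon 1_{\{|y|<1\}}\not\ge0$ for every $\varepsilon>0$, and *subcritical* otherwise. We distinguish four types of pairs. To each we attach a profile $\phi_a^\infty$, homogeneous of degree $\beta_a$.

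| type | definition | $\phi_a^\infty(y)$ | $\beta_a$ |
|---|---|---|---|
| resonant | $d_a=3$, critical | $1/\lvert y\rvert$ | $-1$ |
| inert | $d_a=2$, or $d_a=3$ and subcritical | $1$ | $0$ |
| interface | $d_a=1$, critical | $c_\pm$ on $\pm y>0$ | $0$ |
| wall | $d_a=1$, subcritical | $c_\pm\lvert y\rvert$ on $\pm y>0$ | $1$ |

The constants $c_\pm>0$ come from a positive zero-energy solution (Lemma 4). At an interface, $c_+=c_-$ if the potential depends only on the distance.

In §4 we define an operator $\Lambda$ on the unit sphere of $X$, with eigenvalues $\lambda_1\le\lambda_2\le\dots\to\infty$. It depends only on the masses, the $L_i$, the types, and the ratios $c_+/c_-$ at interfaces.

**Theorem 2.** *Assume (1) and put $\mathfrak c=\frac1{2\pi}\sum_{\lambda_j<0}|\lambda_j|^{1/2}$. As $E\uparrow0$,*
$$-C-C'\log|\log|E||\ \le\ N(E)-\mathfrak c\,|\log|E||\ \le\ C,$$
*where $C'=0$ unless some pair with $d_a=2$ is subcritical. In particular, $H$ has infinitely many negative eigenvalues if and only if $\lambda_1<0$.*

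To my knowledge, the bounded remainder is new even without confinement.

Put $g(\vartheta)=(\pi-\vartheta)/\sin\vartheta$, with $g(\pi)=1$. For $\{i,j,k\}=\{1,2,3\}$ define $\vartheta_i\in(0,\pi/2)$ by
$$\cos^2\vartheta_i=\frac{m_jm_k}{(m_i+m_j)(m_i+m_k)}.$$

**Theorem 3.** *Assume (1), and let $\mathsf r$ be the number of resonant pairs. If $\mathsf r=0$, the discrete spectrum is finite. If $\mathsf r\ge1$, one of the following applies after relabelling.*

*(i) No two particles move on parallel lines. The discrete spectrum is infinite if and only if $\mathsf r\ge2$.*

*(ii) The pair $(23)$ is an interface. The discrete spectrum is infinite if and only if $\mathsf r=2$ or $c_+\ne c_-$.*

*(iii) The pair $(23)$ is a wall. The discrete spectrum is infinite if and only if $\mathsf r=2$, $L_1=\mathbb R^3$, and*
$$\big(g(\vartheta_1)-g(\pi-|\vartheta_2-\vartheta_3|)\big)^2>\big(1+g(2\vartheta_2)\big)\big(1+g(2\vartheta_3)\big).\tag{2}$$

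Parts (i) and (ii) establish the Efimov effect, for all masses, in the 2D–3D, 1D–3D, 2D–2D and 1D–2D mixtures of [NT]. For $m_2=m_3$, condition (2) reduces to $\vartheta_1+\sin\vartheta_1<\pi/2$, that is, $m_2/m_1>2.06\ldots$ This is the threshold predicted in [NT]. Part (ii) also shows that one resonant pair suffices next to an asymmetric interface.

The proofs rest on the ground state representation. The reduction to an angular operator makes Efimov's hyperspherical picture [NE] rigorous. The formula for $\mathfrak c$ parallels that of Kirsch and Simon [KS] for inverse-square potentials.

## 2. Preliminaries

All functions are real. The *index* of a quadratic form is the maximal dimension of a subspace on which it is negative definite. Positive constants $c,C,\kappa$ may change from line to line. They never depend on the energy or the test function.

**Geometry.** For $a\ne b$ we have:

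- **(G1)** $X_a\neq\{0\}$ and $X_a\cap X_b=\{0\}$. Hence $d_a<n\le d_a+d_b$.
- **(G2)** $X^a$ is not orthogonal to $X^b$.

(G1) is immediate from the definitions. For (G2), take $0\ne e\in L_1$. The gradients of $e\cdot(y_1-y_2)$ and $e\cdot(y_1-y_3)$ lie in $X^{12}$ and $X^{13}$ and have inner product $|e|^2/m_1>0$.

Let $S$ be the unit sphere of $X$, $S_a=S\cap X_a$, and $\nu=(n-2)/2$. Fix $\gamma<1/2$ so small that the sets $\{\omega\in S:|\omega^a|\le2\gamma\}$ are disjoint. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,\gamma]$ and to $0$ on $[2\gamma,1]$. Put
$$\chi_a(x)=\chi(|x^a|/|x|),\qquad \chi_0=1-\sum_a\chi_a.$$

**Positive solutions.** In dimension at most three, $L^2_{\rm loc}$ potentials are locally of Kato class. By the Allegretto–Piepenbrink theorem [Si, §C.8], $h_a\ge0$ therefore implies that $h_a\phi_a=0$ has a continuous, strictly positive solution.

Such a solution lies in $H^2_{\rm loc}$, so $\nabla\phi_a\in L^4_{\rm loc}$. By the Sobolev inequality in $x^a$, multiplication by $\phi_a^{\pm1}$ preserves $H^1_{\rm loc}(X)$. For the positive weights $w$ built below from the $\phi_a$, integration by parts thus gives
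$$\langle wu,Hwu\rangle=\int w^2\Big(|\nabla u|^2+\frac{Hw}{w}u^2\Big)dx\tag{3}$$
for all $u\in H^1$ with compact support in $X\setminus\{0\}$.

## 3. Proof of Theorem 1

Let $\phi_a$ be any positive solution and put $Y_a=\nabla\log\phi_a$. Then $\operatorname{div}Y_a=V_a-|Y_a|^2$.

**Step 1.** We claim that
$$\liminf_{|y|\to\infty}\ y\cdot Y_a(y)\ge0.\tag{4}$$
Let $|y_k|\to\infty$; if $d_a=1$, take all $y_k$ on one half-line. The functions $\phi_a(|y_k|\,\cdot)/\phi_a(y_k)$ solve equations whose potentials tend to zero locally uniformly away from the origin. By Harnack's inequality and interior estimates, a subsequence converges in $C^1_{\rm loc}$ to a positive harmonic function on $\mathbb R^2\setminus\{0\}$ or on the half-line. In the first case the limit is constant. In the second it is nondecreasing in $|y|$. This proves (4).

Since $\phi_a$ is continuous and positive, (4) gives
$$\phi_a(sy)\ge c\,s^{-1/4}\phi_a(y)\qquad\text{for all }y\text{ and all }s\ge1.\tag{5}$$

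**Step 2.** Put $Y=\sum_a\chi_aY_a(x^a)$. For $\psi\in C_c^\infty(X\setminus\{0\})$, expanding the square gives
$$\langle\psi,H\psi\rangle=\int|\nabla\psi-Y\psi|^2+\sum_a\int\Big((1-\chi_a)V_a+\chi_a(1-\chi_a)|Y_a|^2-\nabla\chi_a\cdot Y_a\Big)\psi^2 .$$
Each bracket vanishes unless $|x^a|\ge\gamma|x|$, and
$$-\nabla\chi_a\cdot Y_a=|\chi'|\,\frac{|x_a|^2}{|x^a||x|^3}\;x^a\cdot Y_a .$$
By (4) and the decay of $V_a$, each bracket is at least $-o(|x|^{-2})$.

**Step 3.** On almost every ray $x=r\omega$ we have $\omega\cdot Y=\partial_r\log\Phi$, where $\Phi(r)=\prod_a\phi_a(r\omega^a)^{\chi_a(\omega)}$. With $Z=\omega\cdot(\nabla\psi-Y\psi)$, this gives
$$\psi(r\omega)=-\int_r^\infty\frac{\Phi(r)}{\Phi(r')}Z(r'\omega)\,dr'.$$
Substitute $r=e^t$ and use (5):
$$e^{\nu t}|\psi(e^t\omega)|\le C\int_t^\infty e^{-(\nu-1/4)(t'-t)}\,e^{(\nu+1)t'}|Z(e^{t'}\omega)|\,dt'.$$
Since $\nu\ge1/2$, Young's inequality and integration over $\omega$ yield $\int|x|^{-2}\psi^2\le C\int|\nabla\psi-Y\psi|^2$. Together with Step 2, this gives $c_0,R>0$ such that
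$$\langle\psi,H\psi\rangle\ge c_0\int|x|^{-2}\psi^2\qquad\text{if }\operatorname{supp}\psi\subset\{|x|\ge R\}.$$

Take a smooth function $\Theta(t)$ that equals $0$ for $t\le\log R$, equals $\pi/2$ for large $t$, and satisfies $\Theta'^2\le c_0$. Apply the IMS formula with $j_0=\cos\Theta(\log|x|)$ and $j_1=\sin\Theta(\log|x|)$. For every $\psi\in C_c^\infty(X)$ it gives $\langle\psi,H\psi\rangle\ge\langle j_0\psi,(H-C)j_0\psi\rangle$. This form has finite index, because the Dirichlet realization of $H$ in a ball has compact resolvent. This proves finiteness.

**Sharpness.** Take unit masses at $(0,0,x_1)$, $(x_2,1,0)$ and $(x_3,-1,0)$. The distances satisfy $r_{1j}^2=1+x_1^2+x_j^2$. Let
$$V_{23}=0,\qquad V_{1j}=\tfrac1{16}\big(r_{1j}^{-2}-9r_{1j}^{-4}\big).$$
Then $h_{1j}r_{1j}^{-1/4}=0$, so $h_{1j}\ge0$. The function $w=(r_{12}r_{13})^{-1/4}$ satisfies $Hw/w=-x_1^2/(8r_{12}^2r_{13}^2)$.

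For $|x|\ge1$ we have $|x^{1j}|\le r_{1j}\le\sqrt2|x|$, and $(|\omega^{12}||\omega^{13}|)^{-1/2}$ is integrable on $S$. So for $\psi=wf(\log|x|)$ with $f\in C_c^\infty(0,\infty)$, formula (3) gives
$$\langle\psi,H\psi\rangle\le\int_0^\infty(Cf'^2-cf^2)\,dt.$$
The form on the right has infinite index. ∎

## 4. Zero-energy solutions and the angular operator

From now on we assume (1). *Lowering* a subcritical pair means subtracting from $V_a$ the largest multiple of $1_{\{|y|<1\}}$ that preserves $h_a\ge0$. The result is critical.

The next lemma is classical (cf. [M]). We include a proof.

**Lemma 4.** *Suppose that $h_a$ is critical if $d_a=2$. Then $h_a\phi_a=0$ has a positive solution such that, as $|y|\to\infty$,*
$$\phi_a-\phi_a^\infty=O(|y|^{\beta_a-\delta}),\qquad\nabla(\phi_a-\phi_a^\infty)=O(|y|^{\beta_a-1-\delta}).$$

*Proof.* Drop the index $a$ and let $\phi$ be a positive solution. If $d\ge2$, Harnack's inequality on dyadic annuli makes $\phi$ comparable to its spherical mean $\bar\phi$. Hence $\bar\phi''+\frac{d-1}r\bar\phi'=O(r^{-2-\delta})\bar\phi$.

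If $\int^\infty s|p(s)|\,ds<\infty$, every nonzero solution of $f''=pf$ is asymptotic to a nonzero multiple of $1$ or of $s$. Apply this to $\phi(\pm s)$, $\bar\phi(e^s)$ and $s\bar\phi(s)$ for $d=1,2,3$ respectively. It follows that $\phi$ is comparable at infinity to

- $1$ or $r$ at each end, if $d=1$;
- $1$ or $\log r$, if $d=2$;
- $1/r$ or $1$, if $d=3$.

Since $\langle\phi u,h\phi u\rangle=\int\phi^2|\nabla u|^2$, the operator $h$ is critical exactly when $\int^\infty r^{1-d}\phi^{-2}dr=\infty$ (at both ends if $d=1$). Indeed, divergence gives radial cutoffs of arbitrarily small energy. Convergence gives $\int_{|y|<1}u^2\le C\int\phi^2|\nabla u|^2$, by Cauchy–Schwarz along rays and Poincaré's inequality. So criticality corresponds to the first alternative in each line.

Let $d=1$. If $\phi$ grows at only one end, say $+\infty$, replace it by $\phi(y)(1+\int_y^\infty\phi^{-2})$, which grows at both ends. Integrating $\phi''=V\phi$ twice now gives the claim.

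Let $d\ge2$. Then $\phi$ is bounded, and Liouville's theorem gives $\phi=\text{const}-\Gamma*(V\phi)$, where $\Gamma$ is the fundamental solution of $-\Delta$. In the subcritical three-dimensional case the convolution is $O(|y|^{-\delta})$. In the critical cases $V\phi=O(|y|^{-d-\delta})$, so the convolution equals $\Gamma(y)\int V\phi+O(|y|^{2-d-\delta})$. Comparing with the known size of $\phi$ and normalizing gives the first estimate. Interior gradient estimates give the second. ∎

Let $H^\flat\le H$ be obtained by lowering all subcritical pairs with $d_a=2$. Let $\phi_a$ be the solutions of Lemma 4 for $H^\flat$. Define
$$w=\chi_0|x|^{-\nu}+\sum_a\chi_a\,\phi_a(x^a)\,|x_a|^{-\nu-\beta_a},\qquad W=\chi_0|x|^{-\nu}+\sum_a\chi_a\,\phi_a^\infty(x^a)\,|x_a|^{-\nu-\beta_a}.$$
The function $W$ is homogeneous of degree $-\nu$. Off $\bigcup_a X_a$ put $U=-|x|^2\Delta W/W$, and on $S$ put $d\mu=W^2d\omega$.

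Near $S_a$ use coordinates $\omega=\sigma\sin\theta+\tau\cos\theta$, with $\sigma\in S\cap X^a$ and $\tau\in S_a$. Zero-dimensional spheres carry counting measure. Let $\ell=d_a-1+2\beta_a\in\{0,1,2\}$. Since $\phi_a^\infty$ is harmonic off the origin, for small $\theta$ we have
$$U=\frac{\rm const}{\cos^2\theta},\qquad d\mu={\rm const}\cdot\sin^{\ell}\theta\,(\cos\theta)^{\dim X_a-1-2\nu-2\beta_a}\,d\theta\,d\sigma\,d\tau.\tag{6}$$
If $d_a=1$, the constant in $d\mu$ is $c_\pm^2$ on the two sides. In particular, $U$ is bounded and $\mu$ is finite.

Let $\mathcal V$ consist of the functions that are locally $H^1$ on $S$ away from the resonant and wall spheres $S_a$, and that satisfy $\|u\|_{\mathcal V}^2=\int(|\nabla u|^2+u^2)d\mu<\infty$. **We define $\Lambda$** as the operator on $L^2(\mu)$ of the closed form
$$q(u,v)=\int_S(\nabla u\cdot\nabla v+Uuv)\,d\mu,\qquad u,v\in\mathcal V.$$
Under $u\mapsto Wu$, it is a realization of $-\Delta_S+\nu^2$. Changing $\chi$, or the constants at a wall, multiplies $W$ by a factor that is constant near each $S_a$ (on each side). This gives a unitarily equivalent operator.

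Write $\mathcal N_\varepsilon=\bigcup_a\{\omega\in S:|\omega^a|<\varepsilon\}$.

**Lemma 5.** *$\Lambda$ has compact resolvent. Each eigenfunction $e$ is bounded near every non-resonant $S_a$ and satisfies, for some $\kappa>0$,*
$$\int_{\mathcal N_\varepsilon}(|\nabla e|^2+e^2)\,d\mu\le C\varepsilon^\kappa.$$

*Proof.* Apply the one-dimensional Sobolev inequality on $[\theta,\gamma]$, for $\theta<\gamma/2$. It gives
$$\theta^\ell\iint u(\theta,\sigma,\tau)^2\,d\sigma\,d\tau\le C\|u\|^2_{\mathcal V}.\tag{7}$$
Hence $\int_{\mathcal N_\varepsilon}u^2d\mu\le C\varepsilon\|u\|_{\mathcal V}^2$. With Rellich's theorem outside $\mathcal N_\varepsilon$, this proves compactness. We now examine $e$ near each $S_a$.

*Inert pair.* The coefficients are smooth, so $e$ is smooth.

*Interface.* Let $e^*$ be the reflection of $e$ across $S_a$. On the positive side, $c_+^2e+c_-^2e^*$ solves a Neumann problem and $e-e^*$ solves a Dirichlet problem, both with smooth coefficients. So $e$ is smooth up to $S_a$ from each side.

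*Wall.* Here $\ell=2$. Regard $e(\theta,\tau)$, on either side, as an $O(3)$-invariant function on the unit sphere of $\mathbb R^3\oplus X_a$. By (6) it is $H^1$ near $\theta=0$, since sets of codimension three are removable. It solves an elliptic equation with smooth coefficients against invariant test functions, and hence, by averaging, against all test functions. So it is smooth.

*Resonant pair.* Here $\ell=0$. Write $e=\bar e+e^\perp$, where $\bar e$ is the mean over $\sigma$. By (6), both parts solve the eigenvalue equation weakly near $S_a$. The preceding argument, with $\mathbb R\oplus X_a$ and even reflection, shows that $\bar e$ has bounded gradient.

For $e^\perp$ we use Widman's hole-filling argument. Let $I(\varepsilon)=\int_{\theta<\varepsilon}|\nabla e^\perp|^2d\mu$. Poincaré's inequality on the two-sphere gives $\int(e^\perp)^2d\sigma\le\theta^2\int|\nabla e^\perp|^2d\sigma$. Test the equation with $e^\perp$ times the square of a cutoff that falls from $1$ to $0$ on $\varepsilon\le\theta\le2\varepsilon$. This gives
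$$I(\varepsilon)\le C\big(I(2\varepsilon)-I(\varepsilon)\big)+C\varepsilon^2I(2\varepsilon).$$
So $I(\varepsilon)\le(1-c)I(2\varepsilon)$ for small $\varepsilon$, and iteration gives $I(\varepsilon)\le C\varepsilon^\kappa$. ∎

## 5. Proof of Theorem 2

Write $E=-k^2$, $T=\log(1/k)=\frac12|\log|E||$ and $x=e^t\omega$. With $D=(\partial_t,\nabla_\omega)$ we have
$$W^2|x|^{-2}dx=dt\,d\mu,\qquad |x||\nabla u|=|Du|.$$

### 5.1. Three tools

**The weight.** For large $|x|$,
$$H^\flat w/w=|x|^{-2}\big(U+O(|x|^{-\delta})\big).\tag{8}$$
Indeed, where $|x^a|\le\gamma|x|$ we have $w=\phi_a(x^a)|x_a|^{-\nu-\beta_a}$. There the potential of the pair $a$ cancels exactly, and the other two are $O(|x|^{-2-\delta})$. In the remaining region, Lemma 4 and the equations for the $\phi_a$ give $w-W=O(|x|^{-\nu-\delta})$ and $\Delta(w-W)=O(|x|^{-\nu-2-\delta})$.

The ratio $w/W$ is a convex combination of $1$ and the ratios $\phi_a/\phi_a^\infty$. Therefore:

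- it is bounded above and below where all $|x^a|\ge1/2$;
- it is bounded above where $|x^a|\ge1/2$ for all walls $a$;
- it equals $1+O(e^{-\delta t/2})$ outside $\mathcal N(t):=\mathcal N_{e^{-t/2}}$.

**Low modes.** Call a pair $(A,B)$ of bounded functions of $(t,\omega)$ *admissible* if $|A-1|+|B-U|\le Ce^{-\delta t/2}$ for $\omega\notin\mathcal N(t)$. Put $\|v\|_t^2=\int_S(|Dv|^2+v^2)d\mu$.

Let $e_j$ be orthonormal eigenfunctions of $\Lambda$. Fix $K$ and let $v_1=\sum_{j\le K}f_j(t)e_j$. Then $\|v_1\|_t^2$ is comparable to $\sum_j(f_j'^2+f_j^2)$. Lemma 5 and Cauchy–Schwarz give, for every $\tilde v$,
$$\Big|\int_S\big((A-1)Dv_1\cdot D\tilde v+(B-U)v_1\tilde v\big)d\mu\Big|\le Ce^{-\kappa t}\|v_1\|_t\|\tilde v\|_t.\tag{9}$$

**Counting in one dimension.** Let $s>0$ and $c\le p(t)\le C$. On $H^1(I)$ or $H_0^1(I)$, the form $\int_I(pf'^2+(b-s^2)f^2)\,dt$ has index
$$\frac s\pi|I|+O\Big(1+\int_I(|p-1|+|b|)\Big).\tag{10}$$
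This follows from Sturm's oscillation theorem. The Prüfer angle $\varphi$ of a zero-energy solution, defined by $\tan\varphi=sf/(pf')$, satisfies
$$\varphi'=\frac sp\cos^2\varphi+\Big(s-\frac bs\Big)\sin^2\varphi=s+O(|p-1|+|b|).$$

### 5.2. Upper bound

Take an IMS partition $j_0^2+j_1^2=1$ with $j_0$ supported in $\{|x|<2R\}$ and $j_1$ in $\{|x|>R\}$. Choose it so that the localization error satisfies $\mathcal E\le C|x|^{-2}1_{\{R<|x|<2R\}}$, with $C$ independent of $R$. For fixed $R$, the inner form has index bounded independently of $k$. It remains to bound the index of
$$Q[u]=\langle wu,(H^\flat-\mathcal E+k^2)wu\rangle$$
on $H^1$ functions $u$ with compact support in $\{|x|>R\}$.

We first replace the weight $w$ by $W$. For large $R$, the tubes $\{|x^a|<2\}$ are disjoint in $\{|x|>R/2\}$, and $\chi_a=1$ on them. In one tube write $y=x^a$ and $z=x_a$. Let $\bar u(z)$ be the mean of $u(\cdot,z)$ over $\{|y|<2\}$. Fix a smooth radial function $0\le\eta\le1$ with $\eta=0$ on $\{|y|\le1/2\}$ and $\eta=1$ on $\{|y|\ge1\}$. Define
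$$v=\bar u+\eta(y)(u-\bar u)\ \text{ in the tubes},\qquad v=u\ \text{ elsewhere}.$$
Then $v\in H^1$ depends linearly on $u$ and has compact support in $\{t>t_0\}$, where $t_0=\log(R/2)$.

On $\{|y|<2\}$, the function $\phi_a$ is comparable to $1$. The function $(\phi_a^\infty)^2$ is integrable there, and bounded where $\eta\neq0$. Poincaré's inequality thus gives, for almost every $z$ and with all integrals over $\{|y|<2\}$,
$$\int(\phi_a^\infty)^2v^2\le C\int\phi_a^2u^2,\qquad\int(\phi_a^\infty)^2|\nabla v|^2\le C\int\phi_a^2|\nabla u|^2,$$
$$\int\phi_a^2u^2\le C\int\big(\phi_a^2|\nabla u|^2+(\phi_a^\infty)^2v^2\big).$$
The last inequality uses that $v=u$ on $\{1<|y|<2\}$. Since $|z|\ge R-2$ on the support, for a sufficiently large fixed $R$ we obtain
$$\int\phi_a^2\Big(|\nabla u|^2+\big(k^2-C|x|^{-2}\big)u^2\Big)dy\ge\int(\phi_a^\infty)^2\Big(c|\nabla v|^2+\big(ck^2-C_1|x|^{-2}\big)v^2\Big)dy.$$

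Multiply by $|z|^{-2\nu-2\beta_a}$, integrate in $z$, and use (3) and (8). This gives
$$Q[u]\ge\int_{t_0}^\infty\!\!\int_S\big(A|Dv|^2+Bv^2+ck^2e^{2t}v^2\big)d\mu\,dt.\tag{11}$$
Here $(A,B)=(c,-C_1)$ in the tubes. Elsewhere $A=w^2/W^2$ and $B=A|x|^2(H^\flat w/w-\mathcal E)$. The pair $(A,B)$ is admissible, and $A\ge c$.

Write $v=v_1+v_2$, where $v_1=\sum_{j\le K}f_j(t)e_j$ and $v_2(t,\cdot)\perp e_1,\dots,e_K$. We have $\int|\nabla_\omega v_2|^2d\mu\ge(\lambda_{K+1}-\|U\|_\infty)\int v_2^2\,d\mu$. So for a large fixed $K$,
$$\int_S(A|Dv_2|^2+Bv_2^2)\,d\mu\ge c\|v_2\|_t^2.$$
The cross terms between $v_1$ and $v_2$ vanish when $(A,B)$ is replaced by $(1,U)$. Hence (9) and Young's inequality give
$$\int_S(A|Dv|^2+Bv^2)\,d\mu\ge\sum_{j\le K}\Big(p(t)f_j'^2+(\lambda_j-Ce^{-\kappa t})f_j^2\Big),\tag{12}$$
with $p=1-Ce^{-\kappa t}$.

On the bounded interval where this $p$ is below $1/2$, use instead $A|Dv|^2+Bv^2\ge c(|Dv|^2+Uv^2)-Cv^2$. After integration the right side is diagonal in the $e_j$, and the modes $j>K$ contribute nonnegatively when $K$ is large. After enlarging $C$, inequality (12) therefore holds for all $t>t_0$, with $p\ge c$ and $|p-1|\le Ce^{-\kappa t}$.

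Insert (12) into (11). For $t>T+C_2$, with $C_2$ large, the term $ck^2e^{2t}$ makes the integrand nonnegative. Consequently
$$Q[u]\ge\sum_{j\le K}\int_{t_0}^{T+C_2}\Big(pf_j'^2+(\lambda_j-Ce^{-\kappa t})f_j^2\Big)dt.$$

If $\lambda_j<0$, the $j$-th form has index $|\lambda_j|^{1/2}T/\pi+O(1)$, by (10).

If $\lambda_j\ge0$, its index is bounded uniformly in $T$. To see this, impose $f_j(t_1)=0$ at a large fixed $t_1$. Hardy's inequality then makes the integral over $t>t_1$ nonnegative, and the integral over $[t_0,t_1]$ has finite index.

The map $u\mapsto(f_j)$ is linear, so the index of $Q$ is at most the sum of these indices. This proves the upper bound.

### 5.3. Lower bound

Let $\zeta=\prod_a\zeta_a$, where

- $\zeta_a=\eta(x^a)$ for a wall;
- $\zeta_a=\min\{1,\,2\log_+|x^a|/\log|x|\}$ for a subcritical pair with $d_a=2$;
- $\zeta_a=1$ otherwise.

For $t>t_0$ we have $\zeta=1$ outside $\mathcal N(t)$. Where $\zeta\ne0$, the potentials of $H$ and $H^\flat$ agree and $w/W$ is bounded. By (6), $\int_S|D\zeta_a|^2d\mu$ is at most $Ce^{2t}e^{-3t}$ for a wall. For a subcritical pair with $d_a=2$ it is at most
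$$\frac C{t^2}\int_{e^{-t}}^{e^{-t/2}}\frac{d\theta}\theta\le\frac Ct.$$

Take $\psi=w\zeta v_1$, with $v_1=\sum_{\lambda_j<0}f_j(t)e_j$ and $f_j\in C_c^\infty(t_0,T)$. Then $\zeta v_1\in H^1(X)$: it vanishes near the walls, while a resonant $S_a$ has codimension three and $W\ge c$ near it. By (3) and (8), for some admissible $(A,B)$,
$$\langle\psi,(H+k^2)\psi\rangle\le\iint\Big(A|Dv_1|^2+Bv_1^2+C\big(|D\zeta|^2+k^2e^{2t}\big)v_1^2\Big)d\mu\,dt.$$
By Lemma 5, the $e_j$ are bounded on the support of $D\zeta$. So by (9) the right side is at most
$$\sum_{\lambda_j<0}\int_{t_0}^T\Big((1+Ce^{-\kappa t})f_j'^2+\Big(\lambda_j+Ce^{-\kappa t}+Ce^{2(t-T)}+\frac{C'}t\Big)f_j^2\Big)dt.$$
Here $C'=0$ if there is no subcritical pair with $d_a=2$. Now (10) and the min–max principle give the lower bound. ∎

## 6. Proof of Theorem 3

By Theorem 2, we must decide when $\lambda_1<0$.

### 6.1. A sign test

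Let $\Psi$ be positive and smooth on $S$ away from the non-inert $S_a$. Suppose that $f=(-\Delta_S+\nu^2)\Psi$ is bounded there, and that the following boundary conditions hold.

- At a resonant $S_a$, the function $\theta\Psi$ is smooth in $(\theta,\sigma,\tau)$ up to $\theta=0$, and $\Psi=\xi(\tau)/\theta+\alpha(\tau)+O(\theta)$ with $\xi>0$.
- At a wall, $\Psi$ is smooth up to $S_a$ from each side and vanishes on $S_a$.
- At an interface, $\Psi$ is smooth up to $S_a$ from each side, with $\Psi_+/c_+=\Psi_-/c_-$ and $c_+\partial\Psi_+=c_-\partial\Psi_-$. Here $\partial$ is the normal derivative towards the positive side.

Then $u=\Psi/W$ is bounded, has bounded gradient and lies in $\mathcal V$. For $v\in\mathcal V$, integrate by parts outside $\mathcal N_\varepsilon$ and let $\varepsilon\to0$. The boundary terms cancel at interfaces. They vanish at walls and inert pairs, by (7). At a resonant pair, $\partial_\theta u\to\alpha$. Thus
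$$q(u,v)=\int_SfWv\,d\omega-\sum_{a\text{ resonant}}\iint\alpha(\tau)\,v(0,\sigma,\tau)\,d\sigma\,d\tau.$$
The trace of $v$ exists because $\ell=0$ for a resonant pair. There are two consequences.

**(P)** *If $f\ge0$ and $\alpha\le0$, then $\lambda_1\ge0$.* Indeed, $|e_1|$ is also a ground state, so $\lambda_1\int u|e_1|\,d\mu=q(u,|e_1|)\ge0$.

**(N)** *If $f=0$, $\alpha\ge0$ and $\alpha\not\equiv0$, then $\lambda_1<0$.* Indeed, $q(u,u)<0$.

### 6.2. No resonant pair

Lower every wall to an interface. This can only increase $N(E)$. The piecewise constant function $\Psi=\prod_{d_a=1}\phi_a^\infty(\omega^a)$ satisfies the interface conditions, and $f=\nu^2\Psi\ge0$. By (P) and Theorem 2, the discrete spectrum is finite.

### 6.3. Case (i)

There are no walls or interfaces, and $n\in\{4,5,6\}$ by (G1). Let
$$G(s)={}_2F_1\Big(\nu-1,\nu-1;\nu-\tfrac12;\tfrac{1-s}2\Big).$$
It solves $(1-s^2)G''-(n-3)sG'=(\nu-1)^2G$. This equation says that $|x|^{1-\nu}G(|x^a|/|x|)$ is harmonic as a function of $(|x^a|,x_a)\in\mathbb R_+\times\mathbb R^{n-3}$. For a resonant pair, dividing by $|x^a|$ gives a harmonic function on $X\setminus X_a$. Hence
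$$F_a(\omega)=G(|\omega^a|)/|\omega^a|$$
solves $(-\Delta_S+\nu^2)F_a=0$ on $S\setminus S_a$. Near $S_a$ we have $F_a=G(0)/\theta+G'(0)+O(\theta)$.

The hypergeometric series has nonnegative coefficients. So $F_a\ge1$, with equality only on $S\cap X^a$. Moreover:

- If $n=4$, then $G=1$ and $G'(0)=0$.
- If $n=5$, all coefficients after the first are at most $1/4$, so $-\frac12\le G'(0)\le0$.
- If $n=6$, then $G=\arccos(s)/\sqrt{1-s^2}$ and $G'(0)=-1$.

Take $\Psi=\sum_{a\text{ resonant}}F_a$. On a resonant $S_a$,
$$\alpha=G'(0)+\sum_{b\ne a,\ b\text{ resonant}}F_b.$$
If $\mathsf r=1$, then $\alpha\le0$ and (P) applies.

If $\mathsf r\ge2$, then $\alpha\ge0$. The identity $\alpha\equiv0$ would force $n=6$ and $X_a\subset X^b$. Both spaces are then three-dimensional, so $X^b=X_a\perp X^a$, contradicting (G2). Hence (N) applies. This proves (i).

### 6.4. Cases (ii) and (iii)

Now $d_{23}=1$ and $d_{12}=d_{13}=3$. So $n=4$ and $\nu=1$, by (G1). The sphere $S_{23}$ is an equator of $S=\mathbb S^3$. For $j=2,3$ we have $S_{1j}=\{P_j,-P_j\}$, with $P_j$ in the open positive hemisphere.

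Let $P^*$ denote the reflection of $P$ in the equator. By (G2), $P_j$ is not the pole, so $P_j^*\ne-P_j$.

Write $g(P,\omega)=g(\operatorname{dist}(P,\omega))$. This function solves $(-\Delta_S+1)g=0$ on $S\setminus\{P\}$. The function $g(\vartheta)$ decreases strictly to $g(\pi)=1$, and $g(\vartheta)=\pi/\vartheta-1+O(\vartheta)$ as $\vartheta\to0$.

We use the method of images. For $P$ in the $\pm$ hemisphere, set
$$\Psi_P=\begin{cases}g(P,\cdot)+\rho_\pm\, g(P^*,\cdot)&\text{on the hemisphere of }P,\\ \rho'\,g(P,\cdot)&\text{on the other hemisphere.}\end{cases}$$
For a wall take $\rho_\pm=-1$ and $\rho'=0$. For an interface take $\rho_\pm=\pm\rho$, where
$$\rho=\frac{c_+^2-c_-^2}{c_+^2+c_-^2},\qquad\rho'=\frac{2c_+c_-}{c_+^2+c_-^2}=\sqrt{1-\rho^2}.$$
On the equator, $g(P,\cdot)$ and $g(P^*,\cdot)$ have equal values and opposite normal derivatives. It follows that $\Psi_P$ satisfies the wall or interface condition. It is positive on the open hemisphere of $P$, since $P$ is closer than $P^*$ there and $|\rho_\pm|\le1$.

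Let $P$ run over the $2\mathsf r$ points of the resonant spheres. The function $\Psi=\sum_P z_P\Psi_P$ has $\alpha=Mz$, where $M$ is the symmetric matrix
$$M_{PP}=-1+\rho_\pm g(P,P^*),\qquad M_{PP'}=\Psi_{P'}(P)\quad(P\ne P').$$
For an interface, all off-diagonal entries are positive. For a wall, $M$ consists of two equal blocks, each with this property. In both cases the Perron–Frobenius theorem gives a positive eigenvector $z$ for the largest eigenvalue. By (P) and (N),
$$\lambda_1<0\iff M\text{ has a positive eigenvalue}.$$

**Interface.** Let $(1j)$ be resonant and put $g_*=g(P_j,P_j^*)>1$. The block of $M$ belonging to $\{P_j,-P_j\}$ is
$$\begin{pmatrix}-1+\rho g_*&\rho'\\ \rho'&-1-\rho g_*\end{pmatrix}.$$
Its largest eigenvalue is $-1+\sqrt{1+\rho^2(g_*^2-1)}$. This is nonnegative, and it is positive exactly when $c_+\ne c_-$. That settles $\mathsf r=1$.

If $\mathsf r=2$, the largest eigenvalue of $M$ strictly exceeds that of this block, because all off-diagonal entries are positive. This proves (ii).

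**Wall.** The diagonal entries of $M$ are at most $-2$. So there is no positive eigenvalue if $\mathsf r=1$. If $\mathsf r=2$, there is one exactly when
$$\big(g(P_2,P_3)-g(P_2,P_3^*)\big)^2>\big(1+g(P_2,P_2^*)\big)\big(1+g(P_3,P_3^*)\big).\tag{13}$$
Since $d_{12}=3$, the space $L_1$ is either a plane transversal to $L_2=L_3$ or all of $\mathbb R^3$.

If $L_1$ is a plane, then $X_{12}$ and $X_{13}$ are the $y_3$-axis and the $y_2$-axis, which are orthogonal. The left side of (13) is then at most $(\pi/2-1)^2<4$, so (13) fails.

If $L_1=\mathbb R^3$, then $P_2$, $P_3$ and the pole lie in the plane of configurations with all $y_i\in L_2$. The lines $X_{12}$ and $X_{13}$ cut the positive half of this plane into three sectors, in which particles $2$, $1$, $3$ successively lie between the other two. Computing the angles between the gradients of the $y_i-y_j$, as in (G2), shows that their openings are $\vartheta_2,\vartheta_1,\vartheta_3$. Hence
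$$\operatorname{dist}(P_2,P_3)=\vartheta_1,\qquad\operatorname{dist}(P_j,P_j^*)=2\vartheta_j,\qquad\operatorname{dist}(P_2,P_3^*)=\pi-|\vartheta_2-\vartheta_3|.$$
So (13) is condition (2). This proves (iii). ∎
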